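\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Roe}{C^*_u}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Real rank zero in asymptotic dimension two]{Matrix amplification and real rank zero in asymptotic dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a graph of bounded degree and asymptotic dimension two whose uniform Roe algebra has real rank zero, and even complexity rank one. Thus neither property characterises asymptotic dimension at most one, and the converse of a theorem of An and Liu fails. The proof rests on a Bott class obstruction which disappears under matrix amplification.
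\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra $\Roe(X)$ of a bounded geometry metric space $X$ is generated by the operators of finite propagation on $\ell^2(X)$. A basic problem is to decide how much of the asymptotic dimension of $X$ can be read from the noncommutative dimension theories of this algebra. In dimension zero the answer is complete: Li and Willett showed that $\asdim X=0$ is equivalent to $\Roe(X)$ being locally finite-dimensional, and also to its having stable rank one \cite{LW}. In general, $\asdim X$ is the diagonal dimension of the pair $\ell^\infty(X)\subseteq\Roe(X)$ \cite[Theorem 7.7]{LLW}, but this invariant refers to the subalgebra. Nuclear dimension is bounded above by $\asdim X$ \cite[Theorem 8.5]{WZ}. Guo, Li, Zhang and Zhu recently proved that it is at most one for every space with property A \cite{GLZZ}, so it cannot separate dimension one from higher dimensions.

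Real rank zero \cite{BP} is more sensitive. Li and Willett proved that it fails for $\Roe(\Z^2)$, and left open the problem of describing the spaces for which it holds \cite[Section 3]{LW}. An and Liu showed that it holds whenever $\asdim X\le1$, by deducing it from complexity rank at most one \cite{AL}. The remaining question is the converse: does real rank zero, or at least complexity rank at most one, force $\asdim X\le 1$? To our knowledge, no space of higher dimension was known to have either property. We answer both versions negatively.

\begin{maintheorem}\label{thm:A}
There is a connected graph $X$ of bounded degree such that $\asdim X=2$ and $\Roe(X)$ has real rank zero.
\end{maintheorem}

The example shares several further features with one-dimensional spaces. Part (iii) below was proved in \cite{LW} for spaces of asymptotic dimension at most one, and was shown there to fail for surface groups.

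\begin{maintheorem}\label{thm:B}
The graph in Theorem~\ref{thm:A} can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $\Roe(X)$ has complexity rank one.
\item[(ii)] For every $n$, each self-adjoint element of $M_n(\Roe(X))$ is a norm limit of elements $u\diag(f_1,\dots,f_n)u^*$, where $u\in M_n(\Roe(X))$ is unitary and the $f_j\in\ell^\infty(X)$ are real-valued.
\item[(iii)] The map $K_0(\ell^\infty(X))\to K_0(\Roe(X))$ is surjective.
\end{enumerate}
\end{maintheorem}

Our argument has a parallel in an idea of Bell \cite{Bell}: a lifting problem from the boundary of a ball can have different answers for scalars and for matrices, and the difference can decide real rank zero. In his work, scalar projections lift along $C(D^3)\to C(S^2)$ while the Bott projection does not, so amplification creates an obstruction. We use a similar dependence on matrix size one dimension lower, and with the opposite effect. Lowering the dimension of a two-dimensional space requires extending circle-valued functions across its $2$-cells, and the obstruction is the Bott class of the disc. We replace small discs by complexes on which this class has large finite order $m$. The obstruction survives for slowly varying scalar functions, which keeps the asymptotic dimension equal to two. It vanishes for $m\times m$ matrices. We then realise the amplification inside $\Roe(X)$ itself, by grouping copies of the complex on which finitely many given operators look the same.

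Iterated replacement of discs by mapping cylinders goes back to Pontryagin \cite{Pontryagin}. Its large scale version, including the use of coprime integers to defeat extensions with small Lipschitz constant, is due to Dranishnikov \cite{Dranishnikov}, who used it to obtain a space with $\asdim(X\times\mathbb R)=\asdim X$. Our graph is a variant of his, designed to contain many repetitions. Producing approximately central matrices from repeated patterns is familiar from proofs of $\mathcal Z$-stability, for instance in \cite{Kerr}. Our use of Lin's theorem follows \cite{AL}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:amp} solves the matrix-valued extension problem, and Section~\ref{sec:criterion} gives a criterion for real rank zero. The graph is constructed in Section~\ref{sec:example}, where both theorems are proved.

\medskip
\noindent\emph{AI declaration}. This paper was written by an AI system.

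\section{Preliminaries}\label{sec:prelim}

\subsection{Uniform Roe algebras}
A metric space $X$ has \emph{bounded geometry} if, for each $r$, its balls of radius $r$ have uniformly bounded cardinality. The vertex set of a connected graph of bounded degree, with the path metric, is an example. An operator $a=(a_{xy})$ on $\ell^2(X)$ has \emph{propagation} at most $r$ if $a_{xy}=0$ whenever $d(x,y)>r$. The algebra $\Roe(X)$ is the norm closure of the operators of finite propagation. We say that $a$ is \emph{supported on} $Z\subseteq X$ if $a=1_Za1_Z$. A \emph{partial translation} is a matrix of finite propagation with entries in $\{0,1\}$ and at most one $1$ in each row and column. Partial translations span a dense subspace of $\Roe(X)$.

We have $\asdim X\le n$ if, for every $r$, there is a partition of $X$ into uniformly bounded sets which fall into $n+1$ families, in such a way that distinct sets in the same family are more than $r$ apart.

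\subsection{Real rank and complexity rank}
A unital $C^*$-algebra $A$ has \emph{real rank zero} if its self-adjoint elements of finite spectrum are dense among all self-adjoint elements. It has \emph{complexity rank zero} if it is locally finite-dimensional. It has \emph{complexity rank at most one} \cite{WY,JW} if, for every finite set $\mathcal F$ of contractions and every $\varepsilon>0$, there are locally finite-dimensional subalgebras $C,D,E$ containing $1_A$ and a positive contraction $h\in E$ with the following properties. For $a\in\mathcal F$ we have $\norm{[h,a]}<\varepsilon$, and the elements $ha$, $(1-h)a$ and $h(1-h)a$ lie within $\varepsilon$ of $C$, $D$ and $E$, respectively. Moreover, the unit ball of $E$ lies within $\varepsilon$ of both $C$ and $D$.

\begin{theorem}[Lin \cite{Lin}; see also \cite{FR}]\label{thm:Lin}
For every $\eta>0$ there is $\delta>0$, independent of $n$, such that any self-adjoint contractions $x,y\in M_n(\C)$ with $\norm{[x,y]}\le\delta$ lie within $\eta$ of commuting self-adjoint matrices.
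\end{theorem}

\subsection{Square complexes}
By a \emph{square complex} we mean a connected two-dimensional CW complex in which every edge lies in a closed $2$-cell, and every closed $2$-cell comes with a homeomorphism onto $[0,1]^2$ taking its four edges linearly onto the sides. We call these cells \emph{squares} and the homeomorphisms \emph{charts}. A continuous map is \emph{$L$-Lipschitz on squares} if it is $L$-Lipschitz in each chart. On the boundary of a square in the plane, $z$ denotes the anticlockwise homeomorphism onto $\T$ of constant speed which sends the lower left corner to $1$.

Let $P$ be a finite square complex with a subcomplex $\partial P$ identified with the boundary of the grid $[0,s]^2$. Let $\kappa\colon P\to[0,1]^2$ be a map which equals $t\mapsto t/s$ on $\partial P$. For a square complex $Y$, we form $Y[P]$ by dividing each edge of $Y$ into $s$ edges and replacing each square by a copy of $P$, attached using the chart. Copies of $P$ carry the copied charts. The copies of $\kappa$ assemble to the \emph{collapse} $Y[P]\to Y$. Substitution is associative: $Y[P][P']=Y[P[P']]$.

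\section{Extension after matrix amplification}\label{sec:amp}

Let $\nu\in\{2,3\}$. Divide the surface of the box $[0,\nu]^2\times[0,1]$ into unit squares. Remove the interior of the bottom face and of one unit square in the top face. What remains is an annulus whose boundary cycles have lengths $4$ and $4\nu$. Wrapping the longer cycle $\nu$ times around a cycle of length $4$ gives a square complex $T_\nu$, which is the mapping cylinder of a $\nu$-fold covering of circles.

We call the two distinguished $4$-cycles the \emph{entrance} and the \emph{exit}, and orient them so that the entrance is homologous to $\nu$ times the exit. Identify each with $\partial[0,1]^2$, respecting orientations, so that each carries the function $z$. The \emph{telescope} $T_\nu^k$ consists of $k$ copies of $T_\nu$, with the exit of each glued to the entrance of the next. Its first entrance is denoted by $\partial T_\nu^k$.

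Put $T=T_\nu^k$ and $m=\nu^k$. Since $T$ deformation retracts onto its last exit, the restriction $K_1(C(T))\to K_1(C(\partial T))$ is multiplication by $m$ on $\Z$. The index map of
\[
0\to C_0(T\setminus\partial T)\to C(T)\to C(\partial T)\to0
\]
therefore sends $[z]$ to an element of order $m$. By naturality, this element is the pullback of the Bott class of the disc. So $z$ has no unitary lift, whereas the obstruction for $z1_m$ is zero. We need both facts, the second with a bound independent of $k$.

\begin{lemma}\label{lem:telescope}
There is a constant $L\ge1$ such that the following hold for all $\nu\in\{2,3\}$ and $k\ge1$, where $T=T_\nu^k$ and $m=\nu^k$.
\begin{enumerate}
\item[(i)] Every integer-valued cellular $1$-cocycle on $T$ takes a value in $m\Z$ on $\partial T$.
\item[(ii)] There is a map $F_\nu^k\colon T\to U(m)$ which is $L$-Lipschitz on squares and equals $z1_m$ on $\partial T$.
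\item[(iii)] The identification $\partial T\to\partial[0,1]^2$ extends to a map $T\to[0,1]^2$ which is $L$-Lipschitz on squares.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\partial T$ is homologous to $m$ times the last exit.

The loops $z1_\nu$ and $\diag(z^\nu,1,\dots,1)$ have the same determinant, so they are homotopic in $U(\nu)$. Hence there is a map $F\colon T_\nu\to U(\nu)$ equal to $z1_\nu$ on the entrance and to $\diag(z,1,\dots,1)$ on the exit. We may take $F$ to be Lipschitz, by approximating it with a Lipschitz matrix function having the same boundary values and taking the unitary part. On the $j$th copy of $T_\nu$ in $T$, set
\[
F_\nu^k=(F\otimes1_{\nu^{k-j}})\oplus1_{m-\nu^{k-j+1}}.
\]
This equals $z1_{\nu^{k-j+1}}\oplus1$ on the entrance of that copy and $z1_{\nu^{k-j}}\oplus1$ on its exit. The definitions therefore agree on overlaps, and the Lipschitz constant is that of $F$. This proves (ii).

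For (iii), fix a Lipschitz extension over the first copy of $T_\nu$ which is constant on the exit, and continue it by that constant.
\end{proof}

For $k\ge1$ and an integer $n\ge L$, we define a complex $P(k,n)$ as follows. Start with the grid $[0,18n]^2$ and its middle square $K=[6n,12n]^2$. Inside $K$, along its bottom side, lie $2n$ adjacent \emph{tiles} of size $3\times3$. Remove the interior of the central square of each tile. Attach a copy of $T_2^k$ to each of the first $n$ holes and a copy of $T_3^k$ to each of the others, matching the functions $z$. Let $\partial P(k,n)$ be the outer boundary of the grid.

Map each telescope into its hole by Lemma~\ref{lem:telescope}(iii), and then divide by $18n$. This defines
\begin{equation}\label{eq:kappa}
\kappa\colon P(k,n)\to[0,1]^2,\qquad\text{which is $\tfrac12$-Lipschitz on squares.}
\end{equation}

The next lemma distributes the winding number of the outer boundary among prescribed telescopes.

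\begin{lemma}\label{lem:block}
There is a constant $L'\ge L$, independent of $k$ and $n$, with the following property. Select $M$ copies of $T_2^k$ and $M-1$ copies of $T_3^k$ in $P=P(k,n)$. Let $P^\circ$ be the union of the squares of $P$ outside the selected telescopes. Then there is $f\colon P^\circ\to\T$, which is $L'$-Lipschitz on squares, such that $f=z$ on $\partial P$, $f=z$ on the boundary of each selected $T_2^k$, and $f=\bar z$ on the boundary of each selected $T_3^k$.
\end{lemma}

\begin{proof}
On $[0,3]^2\setminus(1,2)^2$, fix a Lipschitz $\T$-valued function $f_0$ which equals $z$ on the inner boundary, $e^{2\pi it/3}$ at each point $(t,0)$, and $1$ on the other three outer sides. Such a function exists because both boundary loops have winding number one. Use $f_0$ on the tiles of the selected copies of $T_2^k$, and $\bar f_0$ on those of the selected copies of $T_3^k$. Put $f=1$ on the rest of $K$ and on the unselected telescopes. Then $f|_{\partial K}$ has winding number $M-(M-1)=1$.

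Let $\zeta$ be the radial extension of $z|_{\partial P}$ to the annulus between $\partial P$ and $\partial K$. Write $f=\zeta e^{i\theta}$ on $\partial K$, with $\theta$ real and continuous. For an absolute constant $c$, the functions $\zeta$ and $\theta$ are $c$-Lipschitz, and $\theta$ can be chosen with $|\theta|\le cn$. Set $\theta=0$ on $\partial P$. The two boundary curves are at distance $6n$, so $\theta$ is Lipschitz on their union with an absolute constant. Extend it over the annulus with the same constant, and put $f=\zeta e^{i\theta}$ there.
\end{proof}

\section{A criterion for real rank zero}\label{sec:criterion}

Let $X$ have bounded geometry. A \emph{two-colouring} of $\ell^2(X)$ consists of a positive contraction $h$ and two families $(p_\alpha)$ and $(q_\beta)$ of mutually orthogonal projections, each with strong sum $1$. We require that all these operators commute, and that the projections are supported on sets of uniformly bounded diameter. The two-colouring is \emph{$(\mathcal F,\varepsilon)$-central} if
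\begin{equation}\label{eq:central}
\norm{[sh,a]}\le\varepsilon\quad\text{and}\quad\norm{[t(1-h),a]}\le\varepsilon
\end{equation}
for all $a\in\mathcal F$ and all choices of signs in $s=\sum_\alpha\pm p_\alpha$ and $t=\sum_\beta\pm q_\beta$. The point of the definition is that these operators need not belong to $\ell^\infty(X)$.

\begin{proposition}\label{prop:criterion}
Suppose that $(\mathcal F,\varepsilon)$-central two-colourings exist for every finite $\mathcal F\subseteq\Roe(X)$ and every $\varepsilon>0$. Then $\Roe(X)$ has complexity rank at most one and real rank zero, and it satisfies \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:B}.
\end{proposition}

Real rank zero also follows from the first assertion by \cite{AL}. We adapt the argument given there, since it yields diagonalisation as well.

\begin{proof}
Let $\mathcal F$ be a finite set of contractions, and fix an $(\mathcal F,\delta/2)$-central two-colouring. Put
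\[
C=\prod_\alpha\mathcal B(p_\alpha\ell^2(X)),\qquad
D=\prod_\beta\mathcal B(q_\beta\ell^2(X)),\qquad E=C\cap D.
\]
These algebras consist of operators of finite propagation, and $h\in E$. By bounded geometry, each is a product of matrix algebras of bounded size. Hence each is a locally finite-dimensional unital subalgebra of $\Roe(X)$.

Averaging $x\mapsto sxs$ over all signs, in the weak operator topology, gives the conditional expectation $\E_C(x)=\sum_\alpha p_\alpha xp_\alpha$. Define $\E_D$ similarly. The two expectations commute, and their product is an expectation onto $E$. Write $a_C$, $a_D$ and $a_E$ for the three images of $a\in\mathcal F$. Since
\[
h(sas-a)=[sh,a]s-[h,a],
\]
and likewise for $t$ and $1-h$, averaging gives
\begin{equation}\label{eq:first}
\norm{h(a-a_C)}\le\delta,\qquad\norm{(1-h)(a-a_D)}\le\delta.
\end{equation}
Applying $\E_D$ to the first element and $\E_C$ to the second, we obtain
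\begin{equation}\label{eq:second}
\norm{h(a_D-a_E)}\le\delta,\qquad\norm{(1-h)(a_C-a_E)}\le\delta.
\end{equation}
It follows that $\norm{h(1-h)(a-a_E)}\le2\delta$. As $\delta$ is arbitrary, $\Roe(X)$ has complexity rank at most one.

We turn to diagonalisation. We have $M_n(\Roe(X))=\Roe(X\times\{1,\dots,n\})$, and tensoring two-colourings with $1_n$ shows that this space satisfies the hypothesis. So it suffices to treat $n=1$. Let $a$ be a self-adjoint contraction and let $\eta>0$. Choose $\delta\le\eta$ as in Theorem~\ref{thm:Lin}, and keep the notation above with $\mathcal F=\{a\}$. Writing $1=h+(1-h)$, we get from \eqref{eq:first} and \eqref{eq:second} that
\begin{equation}\label{eq:sum}
\norm{a-(a_C+a_D-a_E)}\le4\delta.
\end{equation}

We also have $\norm{[h,a_E]}\le\norm{[h,a]}\le\delta$. Applying Theorem~\ref{thm:Lin} in each factor of $E$ gives commuting self-adjoint elements $h',a'\in E$ within $\eta$ of $h$ and $a_E$, respectively. Let $e=1_{[1/2,\infty)}(h')\in E$. For every operator $y$ we have $\norm{ey}\le2\norm{h'y}$ and $\norm{(1-e)y}\le2\norm{(1-h')y}$. Thus \eqref{eq:second} yields
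\[
\norm{e(a_D-a_E)}\le2\delta+4\eta,\qquad
\norm{(1-e)(a_C-a_E)}\le2\delta+4\eta.
\]
Consequently $a_C-a_E$ is within $4\delta+8\eta$ of its compression by $e$, and $a_D-a_E$ is within $4\delta+8\eta$ of its compression by $1-e$. Since $e$ commutes with $a'$, the element $a_E$ is within $2\eta$ of $ea_Ee+(1-e)a_E(1-e)$. Together with \eqref{eq:sum}, this shows that
\[
b=ea_Ce+(1-e)a_D(1-e)
\]
satisfies $\norm{a-b}\le12\delta+18\eta\le30\eta$.

The self-adjoint operator $b$ commutes with the mutually orthogonal projections $ep_\alpha$ and $(1-e)q_\beta$, whose sum is $1$. So $b$ has an orthonormal eigenbasis $(\xi_j)$ whose supports have uniformly bounded diameter. Join $j$ to $x\in X$ when $\xi_j(x)\ne0$. This bipartite graph is locally finite, and comparing dimensions shows that Hall's condition holds on both sides. Hence there is a bijection $j\mapsto x_j$ onto $X$ with $\xi_j(x_j)\ne0$. The unitary $u\colon\delta_{x_j}\mapsto\xi_j$ has finite propagation, and $u^*bu\in\ell^\infty(X)$. This proves (ii).

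Real rank zero follows by approximating real functions in $\ell^\infty(X)$ by simple ones. Finally, if a projection $p\in M_n(\Roe(X))$ is within $1/4$ of $ufu^*$, with $f$ diagonal and self-adjoint, then $p$ is within $1/2$ of the projection $u1_{[1/2,\infty)}(f)u^*$. The two projections are therefore equivalent, which proves (iii).
\end{proof}

\section{The example}\label{sec:example}

\subsection{Construction}
We define complexes $P_i$ and $Q_i$ recursively, starting from $Q_0=[0,1]^2$. Given $Q_{i-1}$, choose positive integers $k_i,M_i,v_i,n_i$, in this order, such that
\begin{enumerate}
\item[(a)] $2^{k_i}$ exceeds the number of edges in $\partial Q_{i-1}$;
\item[(b)] $2^{k_i}$ divides $M_i$, and $3^{k_i}$ divides $M_i-1$;
\item[(c)] $T_\nu^{k_i}[Q_{i-1}]$ has at most $v_i$ vertices for $\nu=2,3$;
\item[(d)] $n_i\ge L$ and $n_i\ge M_i2^{iv_i^2}$.
\end{enumerate}
Put $P_i=P(k_i,n_i)$ and $Q_i=P_i[Q_{i-1}]$.

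For $j>i\ge0$, let $P_{j,i}=P_j[P_{j-1}]\cdots[P_{i+1}]$. The lower left square of $P_{j+1}$, with its identity chart, gives an inclusion $P_{j,i}\subseteq P_{j+1,i}$. Let $Y_i=\bigcup_jP_{j,i}$. Then
\[
Y_{i-1}=Y_i[P_i]\quad\text{and}\quad Y_0=Y_i[Q_i].
\]
We define $X$ to be the $1$-skeleton of $Y_0$, identified with its vertex set.

This connected graph has bounded degree. Indeed, in all the complexes $P_i$, each edge lies in at most four squares and each vertex in at most $\Delta$ squares, for some absolute constant $\Delta\ge8$. Substituting $P_i$ into a complex preserves these two bounds. This is because a corner or an edge of $\partial P_i$ lies in just one square of $P_i$, while any other vertex of $\partial P_i$ lies in two.

Let $\pi_i\colon Y_0\to Y_i$ be the composite of the collapses, with $\pi_0$ the identity. By \eqref{eq:kappa}, it maps each square into a square and is $2^{-i}$-Lipschitz on squares. For a square $\sigma$ of $Y_i$, we call the vertex set $X_\sigma$ of the corresponding copy of $Q_i$ a \emph{cell of level $i$}.

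\subsection{The scalar obstruction}

\begin{proposition}\label{prop:asdim}
The graph $X$ has asymptotic dimension two.
\end{proposition}

\begin{proof}
The standard decomposition of a square complex into neighbourhoods of vertices, of middle portions of edges, and of centres of squares has three families. Distinct members of one family are at least a fixed positive distance apart in the length metric. Pull back this decomposition of $Y_i$ by $\pi_i$. The resulting subsets of $X$ are uniformly bounded, since each is contained in the union of a cell and the cells meeting it. Their separation within each family tends to infinity with $i$. Thus $\asdim X\le2$.

Call a labelling $\ell$ of the vertices of $Q_i$ by $\Z/3\Z$ \emph{admissible} if it takes at most two values on each square. For an edge oriented from $x$ to $y$, let $\omega(x,y)\in\{-1,0,1\}$ be congruent to $\ell(y)-\ell(x)$. This defines an integer-valued $1$-cochain. We claim that
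\begin{equation}\label{eq:winding}
\omega(\partial Q_i)=0\quad\text{for every admissible labelling of }Q_i.
\end{equation}
For $i=0$ only two labels occur, so $\omega$ is a coboundary. Assume the claim for $i-1$. Summing $\omega$ along subdivided edges gives a $1$-cochain $\omega'$ on $P_i$, which is a cocycle by the inductive hypothesis. By Lemma~\ref{lem:telescope}(i), its value on the boundary of a telescope $T_\nu^{k_i}$ is divisible by $\nu^{k_i}$. By (a), this value has modulus less than $2^{k_i}$. It is therefore zero. Since $\partial P_i$ is homologous to the sum of the boundaries of the telescopes, \eqref{eq:winding} follows.

Suppose now that $\asdim X\le1$. Taking $r=2$ in the definition, we obtain a partition of $X$ into sets of diameter at most some $S$, such that each square of $Y_0$ meets at most two of them. Fix $i$ and a square $\sigma$ of $Y_i$. Define $\psi\colon Y_i\to[0,1]^2$ by sending the vertices of $\sigma$ to their chart coordinates, sending all other vertices to $0$, and interpolating bilinearly on squares. Then $\psi|_\sigma$ is the chart, and $\psi\pi_i$ is $c2^{-i}$-Lipschitz on $X$ for an absolute constant $c$. Take $i$ so large that $c2^{-i}(S+1)<1/100$.

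Divide the plane into three equal sectors about $(\frac12,\frac12)$, numbered anticlockwise by $\Z/3\Z$. For each member $U$ of the partition choose $x_U\in U$, and label all of $U$ by the sector containing $\psi\pi_i(x_U)$. This gives an admissible labelling of the copy of $Q_i$ over $\sigma$.

The map $\psi\pi_i$ takes the boundary of this copy once around $\partial[0,1]^2$, in steps smaller than $1/100$. The label of a vertex is that of a sector within $1/100$ of its image. So along the boundary the label agrees with the sector, except near the three dividing rays, where only the two adjacent labels occur. Each ray therefore contributes $1$ to $\omega(\partial Q_i)$. Hence $\omega(\partial Q_i)=3$, contradicting \eqref{eq:winding}.
\end{proof}

\subsection{Amplification inside the uniform Roe algebra}

\begin{proposition}\label{prop:colouring}
For every finite $\mathcal F\subseteq\Roe(X)$ and every $\varepsilon>0$, there is an $(\mathcal F,\varepsilon)$-central two-colouring of $\ell^2(X)$.
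\end{proposition}

\begin{proof}
The operators $sh$ and $t(1-h)$ in \eqref{eq:central} are contractions. By linearity and density, we may thus assume that $\mathcal F$ consists of partial translations, of propagation at most $r$. Let $i\ge\max\{1,|\mathcal F|\}$, to be fixed later. Write $k=k_i$, $m_2=M_i$ and $m_3=M_i-1$, and let $\Gamma$ be the $1$-skeleton of $Y_i$, regarded as a topological graph. We shall construct an approximately central representation of the functions on $\Gamma$.

\smallskip
\emph{Selecting telescopes.} Let $V_\nu$ be the vertex set of $T_\nu^k[Q_{i-1}]$. Each cell $X_\sigma$ of level $i$ contains $n_i$ copies of $V_\nu$, which we call \emph{arms of type $\nu$}. Distinct arms are disjoint, and no arm meets the boundary of a cell.

Compressing the elements of $\mathcal F$ to an arm of type $\nu$ gives a tuple of $\{0,1\}$-matrices indexed by $V_\nu$. By (c), there are at most $2^{iv_i^2}$ such tuples. By (d), we can select in every cell $m_\nu$ arms of type $\nu$ with the same tuple, for $\nu=2,3$. Enumerating them identifies the $\ell^2$-space of their union with $\ell^2(V_\nu)\otimes\C^{m_\nu}$. For $x$ in a selected arm, let $[x]$ be the set of the $m_\nu$ corresponding vertices in these arms. For all other $x$, let $[x]=\{x\}$. The classes $[x]$ partition $X$.

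\smallskip
\emph{The representation.} Condition (b) and Lemma~\ref{lem:telescope}(ii) allow us to define
\[
G_2=F_2^k\otimes1\colon T_2^k\to U(m_2),\qquad
G_3=(F_3^k)^*\otimes1\colon T_3^k\to U(m_3).
\]
Their boundary values are $z1$ and $\bar z1$. Let $f_\sigma$ be the function given by Lemma~\ref{lem:block} for the selection made in $X_\sigma$. The map $\pi_{i-1}$ sends $X_\sigma$ into the copy of $P_i$ over $\sigma$. For $x\in X_\sigma$, define a unitary on $\ell^2([x])$ by
\[
\Phi_\sigma(x)=
\begin{cases}
G_\nu(\pi_{i-1}(x))&\text{if $x$ lies in a selected arm of type $\nu$,}\\
f_\sigma(\pi_{i-1}(x))&\text{otherwise.}
\end{cases}
\]
It depends only on $[x]$. On the boundary of a selected arm, it is the scalar $f_\sigma(\pi_{i-1}(x))$.

For a bounded function $g$ on $\Gamma$, regard $g|_{\partial\sigma}$ as a function $g_\sigma$ on $\T$ by means of $z$. Put
\[
R_g(x)=g_\sigma(\Phi_\sigma(x)),\qquad x\in X_\sigma.
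\]
If $x$ belongs to several cells, it lies on the boundary of each, and $R_g(x)=g(\pi_i(x))$ for every choice of $\sigma$. Thus
\[
\rho(g)=\bigoplus_{[x]}R_g(x)
\]
defines a unital $*$-homomorphism from the bounded functions on $\Gamma$ to $\Roe(X)$.

\smallskip
\emph{Commutators.} Let $\mathcal G$ be the set of continuous functions on $\Gamma$ which are bounded by $1$ and are $2$-Lipschitz on each edge. For $g\in\mathcal G$, the functions $g_\sigma$ lie in a fixed compact subset of $C(\T)$, independent of $i$. Approximation by trigonometric polynomials therefore gives an increasing function $\mu$, with $\mu(\tau)\to0$ as $\tau\to0$, such that
\[
\norm{g_\sigma(u)-g_\sigma(u')}\le\mu(\norm{u-u'})
\]
for all $g\in\mathcal G$ and all unitary matrices $u,u'$ of any common size.

Fix $g\in\mathcal G$. To compare the matrices $R_g(x)$, tensor each with an identity matrix so that all have size $m_2m_3$, and call the result $\widetilde R(x)$. Every edge of $X$ lies in a square of $Y_0$, which $\pi_{i-1}$ maps into a single square of some copy of $P_i$. On that square, either $G_\nu$ or $f_\sigma$ is defined and $L'$-Lipschitz. So $\widetilde R$ changes by at most $\mu(2^{1-i}L')$ along the edge. Putting $\delta=r\mu(2^{1-i}L')$, we obtain
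\begin{equation}\label{eq:slow}
\norm{\widetilde R(x)-\widetilde R(y)}\le\delta\quad\text{whenever }d(x,y)\le r.
\end{equation}

For $a\in\mathcal F$, write $a=a'+a''$, where $a'$ is the sum of the compressions of $a$ to the selected arms. Both summands are partial translations. On each space $\ell^2(V_\nu)\otimes\C^{m_\nu}$, our selection gives $a'=b\otimes1$, where $b$ has at most one $1$ in each row and column. The commutator $[\rho(g),a']$ has the block $R_g(x)-R_g(y)$ at each position with $b_{xy}=1$, and zero blocks elsewhere. Hence $\norm{[\rho(g),a']}\le\delta$ by \eqref{eq:slow}.

To treat $a''$, let $g_0\in\ell^\infty(X)$ be the normalised trace of $R_g$, and put $W=\rho(g)-g_0$. By \eqref{eq:slow}, $\norm{[g_0,a'']}\le\delta$. Suppose that $a''_{xy}\ne0$. Then $x$ and $y$ do not lie in a common selected arm. A geodesic between them must contain a vertex which is outside all selected arms or on the boundary of one. At that vertex $\widetilde R$ is scalar. So $R_g(x)$ and $R_g(y)$ are within $\delta$ of scalars, and the blocks of $W$ on $[x]$ and $[y]$ have norm at most $2\delta$. As $W$ is block diagonal, $\norm{Wa''}\le2\delta$ and $\norm{a''W}\le2\delta$. Altogether,
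\begin{equation}\label{eq:commutator}
\norm{[\rho(g),a]}\le6r\mu(2^{1-i}L')\qquad(g\in\mathcal G,\ a\in\mathcal F).
\end{equation}
Fix $i$ so that the right-hand side is at most $\varepsilon$.

\smallskip
\emph{The two-colouring.} Let $\phi\colon\Gamma\to[0,1]$ equal $1$ at vertices and $0$ at midpoints of edges, and be linear in between. Partition $\Gamma$ into sets $A_v$, indexed by vertices, by assigning each point to a nearest vertex. Partition it also into sets $B_e$, indexed by edges, by assigning each point to an edge containing it. Put
\[
h=\rho(\phi),\qquad p_v=\rho(1_{A_v}),\qquad q_e=\rho(1_{B_e}).
\]
These operators commute. Each family of projections is mutually orthogonal and sums strongly to $1$, as one checks on each $\ell^2([x])$. The projection $p_v$ is supported on the cells $X_\sigma$ with $v\in\sigma$, and $q_e$ on those for which $\sigma$ contains an endpoint of $e$. These unions of cells have uniformly bounded diameter. Finally, for all choices of signs, the functions
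\[
\sum_v\pm1_{A_v}\phi\quad\text{and}\quad\sum_e\pm1_{B_e}(1-\phi)
\]
belong to $\mathcal G$. Hence \eqref{eq:commutator} gives \eqref{eq:central}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The graph $X$ is connected and has bounded degree, and $\asdim X=2$ by Proposition~\ref{prop:asdim}. Propositions~\ref{prop:colouring} and~\ref{prop:criterion} give real rank zero, complexity rank at most one, and parts (ii) and (iii) of Theorem~\ref{thm:B}. The complexity rank is not zero, since $\Roe(X)$ is locally finite-dimensional only when $\asdim X=0$ \cite[Theorem 2.2]{LW}.
\end{proof}

The construction is two-dimensional and far from homogeneous, so it leaves two cases undecided.

\begin{question}
Can $\Roe(X)$ have real rank zero when $\asdim X\ge3$? Can the graph in Theorem~\ref{thm:A} be a Cayley graph?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} Q.~An and Z.~Liu, \emph{Complexity rank one implies real rank zero}, arXiv:2608.12089.

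\bibitem{Bell} J.~Bell, \emph{Factorisation and matrix amplification of real rank zero inclusions}, arXiv:2609.31556.

\bibitem{BP} L.~G.~Brown and G.~K.~Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{Dranishnikov} A.~Dranishnikov, \emph{Cohomological approach to asymptotic dimension}, Geom. Dedicata \textbf{141} (2009), 59--86.

\bibitem{FR} P.~Friis and M.~R{\o}rdam, \emph{Almost commuting self-adjoint matrices -- a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. \textbf{479} (1996), 121--131.

\bibitem{GLZZ} L.~Guo, K.~Li, J.~Zhang and J.~Zhu, \emph{Nuclear dimension of uniform Roe algebras}, arXiv:2611.18311.

\bibitem{JW} A.~Jaime and R.~Willett, \emph{Complexity rank for $C^*$-algebras}, M\"unster J. Math. \textbf{16} (2023).

\bibitem{Kerr} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

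\bibitem{LLW} K.~Li, H.-C.~Liao and W.~Winter, \emph{The diagonal dimension of sub-$C^*$-algebras}, arXiv:2303.16762.

\bibitem{LW} K.~Li and R.~Willett, \emph{Low-dimensional properties of uniform Roe algebras}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 98--124.

\bibitem{Lin} H.~Lin, \emph{Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. \textbf{13} (1997), 193--233.

\bibitem{Pontryagin} L.~Pontryagin, \emph{Sur une hypoth\`ese fondamentale de la th\'eorie de la dimension}, C. R. Acad. Sci. Paris \textbf{190} (1930), 1105--1107.

\bibitem{WY} R.~Willett and G.~Yu, \emph{The universal coefficient theorem for $C^*$-algebras with finite complexity}, Mem. Eur. Math. Soc. \textbf{8} (2024).

\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
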